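\documentclass[final,5p,times,twocolumn]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\biboptions{sort&compress}
\newcommand{\zH}{\zeta_{\cal H}}
\newcommand{\cL}{{\cal L}}

\begin{document}
\begin{frontmatter}

\title{Proton Transversity Distribution Functions without an \emph{Ansatz}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recent predictions for the proton's transversity distribution functions (DFs) combine all-orders evolution with an \emph{Ansatz} for their hadron-scale shape.
It is shown that the \emph{Ansatz} can be dispensed with.
Given the unpolarised and helicity valence DFs and the tensor charges, the exact range of each transversity DF allowed by positivity is obtained at every $x$ and every scale above the hadron scale.
Once valence quarks carry less than $51$\% of the proton's momentum, the width of this range for $xh_1(x)$ is bounded, uniformly in $x$, by an explicit constant times the amount by which the tensor charge falls short of its positivity limit.
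That shortfall is small.
Hence, the magnitude of transversity is bounded from below as well as from above.
With the central inputs of the earlier analysis, at $\zeta_2=2\,$GeV, every admissible shape delivers $x(h_1^u-h_1^d)$ within a band of half-width $0.052$, which is $8$\% of its value at $x=0.2$.
The band can be expressed entirely through quantities defined at the scale of measurement.
\end{abstract}

\end{frontmatter}

\section{Introduction}
At leading twist, a quark in the proton is described by three collinear distribution functions (DFs): unpolarised, $q(x;\zeta)$; helicity, $\Delta q(x;\zeta)$; and transversity, $h_1^q(x;\zeta)$.
Here, $x$ is the light-front momentum fraction and $\zeta$ is the resolving scale.
Being chiral odd, transversity is the least well known.
Its integrals, the tensor charges $\delta_T^q$, have been calculated with few-percent precision \cite{Wang,Park}, but its shape has not.
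Fits \cite{RB,JAM,Dong} depend on choices of parametrisation, particularly beyond $x\approx0.3$, where semi-inclusive dihadron data end.
Moreover, there is tension between the profiles obtained using lattice-regularised QCD (lQCD) in Refs.\,\cite{HS,LPC}.

Zeng \emph{et al}.\ \cite{Zeng} recently predicted the shape.
They worked at the hadron scale, $\zH$, wrote $h_1^q/q$ in terms of four one-parameter functions, fixed each parameter by the tensor charge, and evolved the results to $\zeta_2=2\,$GeV.
The associated uncertainty band covers those four functions.
It does not say what a different choice might produce.

Shape-independent information comes from positivity.
Soffer's inequality \cite{Soffer} is preserved by leading-order evolution \cite{Barone,BST}, and it is strengthened in the limit of many colours \cite{PP}.
Closest to the present analysis, Martin \emph{et al}.\ \cite{MSSV} assumed it to be saturated at a low scale and thereby obtained a maximal transversity at higher scales.
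All these results limit $|h_1|$ from above.
None excludes $h_1(x)=0$ at any given $x$.

Herein, we supply the other side of the bound.
The tensor charges measure the integrated distance between transversity and its positivity limit, and at $\zH$ that distance turns out to be small.
Evolution to $\zeta_2$ acts with a bounded kernel; so, it converts a small integrated distance into a small distance at every $x$.
The outcome, Eqs.\,\eqref{exact}\,--\,\eqref{flavour}, determines the $x$-dependence of transversity with a proven and optimal error.
It rests on the framework of Ref.\,\cite{Zeng}, but uses no assumption about the shape, sign or smoothness of $h_1^q(x;\zH)$.

\section{Effective Charge}
\label{SecEC}
We adopt the two premises of Ref.\,\cite{Zeng}, which are explained in Refs.\,\cite{Yin,Lu}.

\smallskip
\noindent\textbf{P1}.
There is an effective charge \cite{Grunberg}, $\alpha_{1\ell}$, for which the one-loop DGLAP equations are exact.
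This is all-orders (AO) evolution.

\smallskip
\noindent\textbf{P2}.
There is a scale, $\zH$, at which the proton is an isospin-$1/2$ state of valence quarks alone, whose DFs are light-front densities.

\smallskip
\noindent
All DFs below are valence DFs, and those at $\zH$ are taken to be bounded.
Define, with $C_F=4/3$,
\begin{equation}
\tau=\frac{C_F}{\pi}\int_{\zH^2}^{\zeta^2}\frac{ds}{s}\,\alpha_{1\ell}(s)\,,
\end{equation}
and write $\hat f(N)=\int_0^1dx\,x^{N-1}f(x)$.
The one-loop transversity splitting function \cite{AM} is $C_F[2z/(1-z)_++\tfrac32\delta(1-z)]$.
The function that governs both $q$ and $\Delta q$ is larger by $C_F(1-z)$.
Consequently,
\begin{subequations}
\label{moments}
\begin{align}
\hat h_1(N;\zeta)&={\rm e}^{-\tau\gamma(N)}\,\hat h_1(N;\zH)\,,\label{momh}\\
\hat q(N;\zeta)&={\rm e}^{-\tau\gamma(N)+\tau/[2N(N+1)]}\,\hat q(N;\zH)\,,\label{momq}
\end{align}
\end{subequations}
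where $\gamma(N)=\psi(N+1)+\gamma_E-3/4$ and $\psi$ is the digamma function.
In particular, $\delta_T^q(\zeta)={\rm e}^{-\tau/4}\delta_T^q(\zH)$, and the valence momentum fraction is $\langle x\rangle_V={\rm e}^{-2\tau/3}$.
Using $\langle x\rangle_V=0.48(2)$ at $\zeta_2$ \cite[Table~2]{Lu}, one has $\tau=1.10(7)$.

In $x$-space, Eq.\,\eqref{momh} reads
\begin{equation}
\label{evolve}
x\,h_1(x;\zeta)=\int_0^1dy\,k_x(y)\,h_1(y;\zH)\,,
\end{equation}
where $k_x(y)=\theta(y-x)\,k(\ln[y/x])$ and
\begin{equation}
\label{laplace}
\int_0^\infty dt\,{\rm e}^{-(N-1)t}\,k(t)={\rm e}^{-\tau\gamma(N)}.
\end{equation}

We need pointwise control of this kernel.
For all $\tau>0$ and $t>0$, it is nonnegative and satisfies
\begin{subequations}
\label{kbounds}
\begin{align}
&\bar k(t)\bigg[1-\frac{t^2}{24(\tau+1)}\bigg]\leq k(t)\leq\bar k(t)\,,\label{ksandwich}\\
&\bar k(t)=A\,t^{\tau-1}{\rm e}^{-3t/2},\quad A=\frac{{\rm e}^{\tau(3/4-\gamma_E)}}{\Gamma(\tau)}\,.
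\end{align}
\end{subequations}

To prove this, set $k(t)={\rm e}^{\tau(3/4-\gamma_E)}{\rm e}^{-3t/2}\phi(t)$ and $M=N+1/2$.
Then Eq.\,\eqref{laplace} states that $\phi$ has the Laplace transform $\exp[-\tau\psi(M+1/2)]$.
Combining the standard integral for $\psi(z)-\ln z$ \cite[Eq.\,(5.9.13)]{DLMF} with $\ln[1+1/(2M)]=\int_0^\infty dt\,{\rm e}^{-Mt}(1-{\rm e}^{-t/2})/t$ gives
\begin{subequations}
\begin{align}
\psi(M+\tfrac12)&=\ln M+\int_0^\infty dt\,{\rm e}^{-Mt}\nu(t)\,,\\
\nu(t)&=\frac1t-\frac{1}{2\sinh(t/2)}\,.
\end{align}
\end{subequations}
Comparison of Taylor coefficients shows $(1-s^2/6)\sinh s\leq s\leq\sinh s$ on $s\geq0$; so, $0\leq\nu(t)\leq t/24$.

Let $g(t)=t^{\tau-1}/\Gamma(\tau)$, whose transform is $M^{-\tau}$, and let $*$ denote convolution on $[0,t]$.
Since $\nu^{*n}*g\leq24^{-n}t^{\tau+2n-1}/\Gamma(\tau+2n)$, the series
$\phi=\sum_{n\geq0}(-\tau)^n\,\nu^{*n}*g/n!$
converges absolutely and has the required transform on $M>0$.
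Furthermore,
\begin{equation}
\psi'(M+\tfrac12)=\int_0^\infty dt\,{\rm e}^{-Mt}\frac{t}{2\sinh(t/2)}
\end{equation}
is completely monotone.
The same is therefore true of $\exp[-\tau\psi(M+1/2)]$, and Bernstein's theorem \cite{SSV} yields $\phi\geq0$.

Inverting the series, $g=\sum_{n\geq0}\tau^n\,\nu^{*n}*\phi/n!$, in which every term is nonnegative.
Using $1/n!\leq1/(n-1)!$,
\begin{equation}
0\leq g-\phi\leq\tau\,\nu*g\leq\frac{\tau\,t^{\tau+1}}{24\,\Gamma(\tau+2)}=\frac{t^2\,g(t)}{24(\tau+1)}\,,
\end{equation}
which is Eq.\,\eqref{ksandwich}.

It follows that the kernel is bounded if, and only if, $\tau\geq1$, \emph{viz}.\ $\langle x\rangle_V\leq{\rm e}^{-2/3}=0.513$.
In that case, $\bar k$ peaks at $t_*=2(\tau-1)/3$ and
\begin{equation}
\label{kappa}
k(t)\leq\kappa:=A\,(t_*/{\rm e})^{\tau-1},
\end{equation}
with $\kappa=A$ at $\tau=1$.
The scale $\zeta_2$ lies on this domain: $\tau=1.10$ gives $A=1.271$ and $\kappa=0.877$.

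\section{Helicity Distributions}
\label{SecHel}
The unpolarised and helicity DFs enter only through $q_+=(q+\Delta q)/2\geq0$.
Define $T^q$ to be the result of evolving $q_+(y;\zH)$ with the transversity kernel:
\begin{equation}
\label{Tdef}
x\,T^q(x;\zeta)=\int_0^1dy\,k_x(y)\,q_+(y;\zH)\geq0\,.
\end{equation}
This is the AO analogue of the maximal transversity in Ref.\,\cite{MSSV}.

One need not know any hadron-scale DF in order to calculate $T^q$.
Consider the positive operator
\begin{equation}
(\cL f)(x)=\frac\tau2\int_x^1\frac{dy}{y}\Big(1-\frac xy\Big)f(y)\,,
\end{equation}
which multiplies $\hat f(N)$ by $\tau/[2N(N+1)]$.
Equations~\eqref{moments} entail $q_+(\zeta)={\rm e}^{\cL}\,T^q$, where the series converges because $\cL$ is a bounded operator on each interval $[x,1]$.
Thus, $T^q={\rm e}^{-\cL}q_+(\zeta)$, and truncations of this series enclose the result:
\begin{equation}
\label{samescale}
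(1-\cL)\,q_+(\zeta)\leq T^q\leq(1-\cL+\tfrac12\cL^2)\,q_+(\zeta)\,.
\end{equation}
To verify Eq.\,\eqref{samescale}, apply the following identities to $T^q\geq0$:
\begin{subequations}
\begin{align}
(1-\cL)\,{\rm e}^{\cL}&=1-\sum_{n\geq2}\frac{n-1}{n!}\cL^n,\\
(1-\cL+\tfrac12\cL^2)\,{\rm e}^{\cL}&=1+\sum_{n\geq3}\frac{(n-1)(n-2)}{2\,n!}\cL^n.
\end{align}
\end{subequations}
Evidently, $T^q(x;\zeta)$ is fixed by the valence DFs at the same scale, on $[x,1]$, and by $\langle x\rangle_V$.

For numerical illustration, we use the inputs of Ref.\,\cite{Zeng}.
These are the unpolarised DFs of Ref.\,\cite{Chang}, as interpolated in Ref.\,\cite[Eq.\,(1)]{Zeng}, and the mean of the four helicity profiles in Ref.\,\cite{Cheng}.
The latter are phenomenological, but are supported by data \cite[Fig.\,2]{Zeng}; and Eq.\,\eqref{samescale} allows them to be replaced by measured DFs.
The resulting $u_+$, $d_+$ are listed in Table~\ref{TabIn}.
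Their integrals, $1.475$ and $0.352$, correspond to the axial charges $g_A^u=0.95(3)$ and $g_A^d=-0.30(1)$.

\begin{table}[t]
\caption{\label{TabIn}
Hadron-scale inputs, $q_+(y;\zH)$, evaluated from the formulae in Refs.\,\cite{Zeng,Cheng}.}
\centering\small
\begin{tabular}{ccc|ccc}\hline\hline
$y$&$u_+$&$d_+$&$y$&$u_+$&$d_+$\\\hline
0.05&0.096&0.044&0.50&1.836&0.271\\
0.10&0.587&0.236&0.55&1.241&0.158\\
0.15&1.682&0.595&0.60&0.815&0.092\\
0.20&3.095&0.987&0.65&0.526&0.054\\
0.25&4.184&1.214&0.70&0.332&0.033\\
0.30&4.535&1.191&0.75&0.195&0.019\\
0.35&4.186&0.978&0.80&0.102&0.010\\
0.40&3.437&0.699&0.85&0.044&0.005\\
0.45&2.592&0.451&0.90&0.014&0.002\\\hline\hline
\end{tabular}
\end{table}

\section{Transversity Distributions: Hadron Scale}
\label{SecHS}
Let $a^q_{\Lambda\lambda}(y)$ be the spectator state that remains when a quark with flavour $q$, helicity $\lambda$ and momentum fraction $y$ is removed from a proton with helicity $\Lambda$.
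Including colour and transverse momentum sums in the scalar product, one has \cite{Soffer}
\begin{equation}
\label{gram}
q_+=\|a^q_{++}\|^2=\|a^q_{--}\|^2,\quad
h_1^q={\rm Re}\,\langle a^q_{--},a^q_{++}\rangle\,,
\end{equation}
and $q_-:=q-q_+=\|a^q_{+-}\|^2=\|a^q_{-+}\|^2$.

Removal of a $d$ quark leaves spectators with isospin $I=1$.
Removal of a $u$ quark leaves orthogonal $I=0$ and $I=1$ components.
The squared Clebsch-Gordan coefficients for $I=1$ are $2/3$ for $d$ and $1/3$ for $u$; so, each $I=1$ bilinear in $a^u$ is half the same bilinear in $a^d$.
Hence, for all three types of DF, the combination
\begin{equation}
w:=u-d/2
\end{equation}
is given by Eq.\,\eqref{gram} with the $I=0$ components.
The Cauchy-Schwarz inequality then yields
\begin{equation}
\label{positivity}
|h_1^c(y;\zH)|\leq c_+(y;\zH)\,,\quad c=w,d\,.
\end{equation}
This is just Soffer's argument, applied within the isospin channels used by Nachtmann \cite{Nachtmann}.
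It serves here as a lemma, and we claim no priority for it.

Given $c_\pm\geq0$, one-body positivity imposes nothing further.
Indeed, suppose $h_1^c$ obeys Eq.\,\eqref{positivity}, and take orthonormal spectator states $e_1,\ldots,e_4$ with the appropriate isospin.
Then
\begin{equation}
\label{realise}
a_{\pm\pm}=\sqrt{(c_++h_1^c)/2}\;e_1\pm\sqrt{(c_+-h_1^c)/2}\;e_2\,,
\end{equation}
$a_{+-}=\sqrt{c_-}\,e_3$ and $a_{-+}=\sqrt{c_-}\,e_4$ reproduce all three DFs, independently in each channel.
We call $h_1^{u,d}$ \emph{admissible} if they satisfy Eq.\,\eqref{positivity} and return the given tensor charges.

Now let $\sigma_w=1$, $\sigma_d=-1$ be the signs of those charges, and introduce the deficits
\begin{equation}
\epsilon^c(y)=c_+(y;\zH)-\sigma_c\,h_1^c(y;\zH)\,.
\end{equation}
Admissibility is equivalent to
\begin{equation}
\label{admissible}
0\leq\epsilon^c(y)\leq2c_+(y;\zH)\,,\quad\int_0^1dy\,\epsilon^c(y)=D^c,
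\end{equation}
where $D^c$ is known.
Since quark numbers and axial charges are scale independent,
\begin{subequations}
\label{Ddef}
\begin{align}
D^w&=\tfrac34+\tfrac12g_A^u-\tfrac14g_A^d-\langle x\rangle_V^{-3/8}\big[\delta_T^u-\tfrac12\delta_T^d\big]\,,\\
D^d&=\tfrac12+\tfrac12g_A^d+\langle x\rangle_V^{-3/8}\,\delta_T^d\,,
\end{align}
\end{subequations}
with $\langle x\rangle_V$ and $\delta_T^q$ evaluated at any common scale.

The reference charges in Ref.\,\cite{Zeng} are $\delta_T^u(\zeta_2)=0.83(2)$ and $\delta_T^d(\zeta_2)=-0.20(1)$.
Using the integrals in Sec.\,\ref{SecHel} and treating the input uncertainties as uncorrelated,
\begin{equation}
\label{Dvalues}
D^w=0.075(36)\,,\quad D^d=0.089(15)\,.
\end{equation}
These should be compared with $\int w_+=1.299$ and $\int d_+=0.352$.
Plainly, the dominant channel lies within $6$\% of saturation.

At $\zH$, this has no pointwise consequence.
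The deficit can equal $2c_+$ on a short interval around any chosen point, reversing the sign of $h_1^c$ there.
Evolution removes that freedom.

\section{Transversity Distributions: 2 GeV}
\label{Sec2}
Inserting the deficits into Eq.\,\eqref{evolve}, one obtains
\begin{equation}
\label{exact}
\sigma_c\,x\,h_1^c(x;\zeta)=x\,T^c(x;\zeta)-E^c(x)\,,
\end{equation}
where $E^c(x)=\int_0^1dy\,k_x(y)\epsilon^c(y)$ and $T^w=T^u-T^d/2$.

Our principal result is the following.
Suppose $0<D^c<2\int c_+$, and fix $0<x<1$ and $\zeta>\zH$.
As the transversity DFs range over all admissible functions, the pair $(E^w,E^d)$ fills precisely the rectangle $E^c_{\min}\leq E^c\leq E^c_{\max}$, where
\begin{subequations}
\label{range}
\begin{align}
E^c_{\max}&=\min_{\lambda\in\mathbb R}\Big\{\lambda D^c+2\!\int_0^1\!dy\,c_+\,[k_x-\lambda]^+\Big\}\,,\label{Emax}\\
E^c_{\min}&=\max_{\lambda\in\mathbb R}\Big\{\lambda D^c-2\!\int_0^1\!dy\,c_+\,[\lambda-k_x]^+\Big\}\,.\label{Emin}
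\end{align}
\end{subequations}
Here, $c_+=c_+(y;\zH)$ and $[s]^+=\max\{s,0\}$.
Moreover, if $\tau\geq1$, then
\begin{equation}
\label{simple}
0\leq E^c(x)\leq\bar E^c(x):=\min\{\kappa D^c,\,2xT^c(x;\zeta)\}\,.
\end{equation}
In terms of flavours, with $\bar E=\bar E^w+\bar E^d/2$:
\begin{subequations}
\label{flavour}
\begin{align}
xT^u-\bar E&\leq x(h_1^u-h_1^d)\leq xT^u,\\
-\bar E^w&\leq xh_1^u-x(T^u-T^d)\leq\tfrac12\bar E^d,\\
xT^d-\bar E^d&\leq-xh_1^d\leq xT^d.
\end{align}
\end{subequations}

The proof uses the bathtub principle \cite[Thm.\,1.14]{LL}, which we spell out.
(Kindred duality arguments have been used to bound smeared spectral functions \cite{Abbott,Mutzel}.)
For any $\lambda$, Eq.\,\eqref{admissible} gives
\begin{equation}
\label{shift}
E^c=\lambda D^c+\int_0^1dy\,(k_x-\lambda)\,\epsilon^c.
\end{equation}
Since $0\leq\epsilon^c\leq2c_+$, the integrand lies between $-2c_+[\lambda-k_x]^+$ and $2c_+[k_x-\lambda]^+$.
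This establishes both bounds.

To see that the upper bound is attained, choose $\lambda$ such that
\begin{equation}
2\int_{k_x>\lambda}dy\,c_+\leq D^c\leq2\int_{k_x\geq\lambda}dy\,c_+\,.
\end{equation}
Such a value exists because the left-hand side is a right-continuous function of $\lambda$ that decreases from $2\int c_+$ to zero, and its left limit is the right-hand side.
Put $\epsilon^c=2c_+$ where $k_x>\lambda$ and $\epsilon^c=0$ where $k_x<\lambda$.
On the set $k_x=\lambda$, use that constant fraction of $2c_+$ which makes the total equal to $D^c$.
This deficit is admissible and gives equality in Eq.\,\eqref{Emax}.
Interchanging the first two sets, with $\lambda$ chosen accordingly, gives equality in Eq.\,\eqref{Emin}.
Convex combinations supply every intermediate value, and the channels are independent by Eq.\,\eqref{realise}.

Finally, Eq.\,\eqref{simple} follows from $0\leq k_x\leq\kappa$, on taking $\lambda=0$ in Eq.\,\eqref{Emin} and $\lambda=\kappa$ or $\lambda=0$ in Eq.\,\eqref{Emax}.
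Equations~\eqref{flavour} then follow from $h_1^u=h_1^w+h_1^d/2$.
This completes the proof.

The constant $\kappa$ cannot usefully be reduced.
Suppose $c_+$ is positive around $y_*=x{\rm e}^{t_*}<1$.
A small deficit can be concentrated there; so, using Eq.\,\eqref{ksandwich},
\begin{equation}
\liminf_{D^c\to0}\frac{E^c_{\max}}{D^c}\geq k(t_*)\geq\kappa\bigg[1-\frac{t_*^2}{24(\tau+1)}\bigg].
\end{equation}
At $\tau=1.10$, the bracket differs from unity by less than $10^{-4}$.

Neither can the error be large at all $x$ simultaneously.
Equation~\eqref{laplace}, at $N=1$, gives the sum rule
\begin{equation}
\label{L1}
\int_0^1dx\,|T^c-\sigma_ch_1^c|={\rm e}^{-\tau/4}D^c.
\end{equation}
For central inputs, the integrated distance between $h_1^u-h_1^d$ and $T^u$ at $\zeta_2$ is therefore $0.090$, or $9$\% of the isovector tensor charge.

The scheme also converges as more transversity moments become known.
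By Eq.\,\eqref{momh}, the first $n+1$ moments fix $\int dy\,p\,\epsilon^c$ for every polynomial $p(y)$ of degree at most $n$.
Replacing $\lambda$ by $p$ in Eq.\,\eqref{shift} confines $E^c$ to a known interval of length
\begin{equation}
\label{converge}
2\int_0^1dy\,c_+(y;\zH)\,|k_x(y)-p(y)|\,.
\end{equation}
Polynomials are dense in $L^1(0,1)$; so, with $p$ suitably chosen, this length vanishes as $n\to\infty$.

\begin{table*}[t]
\caption{\label{TabOut}
Transversity DFs at $\zeta_2$, for the central inputs of Ref.\,\cite{Zeng}.
The intervals are those in Eq.\,\eqref{flavour} and cover every admissible hadron-scale shape.
They do not include uncertainties in the inputs.
Columns labelled \emph{Ansatz} are evaluated from the central interpolations in Ref.\,\cite{Zeng}.}
\centering
\begin{tabular}{c|cc|c|cc|cc}\hline\hline
$x$&$xT^u$&$xT^d$&$x(h_1^u-h_1^d)$&$xh_1^u$&\emph{Ansatz}&$-xh_1^d$&\emph{Ansatz}\\\hline
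0.1&0.364&0.101&$[0.26,0.36]$&$[0.20,0.30]$&0.26&$[\phantom{-}0.02,0.10]$&0.07\\
0.2&0.675&0.165&$[0.57,0.67]$&$[0.44,0.55]$&0.50&$[\phantom{-}0.09,0.16]$&0.12\\
0.3&0.597&0.121&$[0.49,0.60]$&$[0.41,0.52]$&0.46&$[\phantom{-}0.04,0.12]$&0.10\\
0.4&0.353&0.055&$[0.25,0.35]$&$[0.23,0.34]$&0.29&$[-0.02,0.06]$&0.05\\
0.5&0.164&0.020&$[0.08,0.16]$&$[0.08,0.16]$&0.14&$[-0.02,0.02]$&0.02\\\hline\hline
\end{tabular}
\end{table*}

Turning to numbers, the central values in Eq.\,\eqref{Dvalues} yield
\begin{equation}
\kappa D^w=0.065\,,\quad\kappa D^d=0.078\,,\quad\bar E\leq0.104\,.
\end{equation}
The remaining ingredient is the integral in Eq.\,\eqref{Tdef}.
We evaluated it by hand from Table~\ref{TabIn}, using the left-hand side of Eq.\,\eqref{ksandwich} for $k$ (its relative error is ${\rm O}(t^4)$) and the trapezoidal rule with Navot's endpoint correction \cite{Navot}.
With step $\eta=0.05$ and $\tau=1.10$, the rule is
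\begin{align}
xT^q\approx{}&\eta\sum_{j\geq1}k_x(x+j\eta)\,q_+(x+j\eta)\nonumber\\
&+\eta A\,(\eta/x)^{0.1}\big[0.417\,q_+(x)\nonumber\\
&\qquad+0.068\,\eta\,\{q_+'(x)-1.55\,q_+(x)/x\}\big]\,.
\end{align}
The results are listed in Table~\ref{TabOut}.
None of the preceding proofs depends on them.

At $x=0.2$, the half-widths are $8$\% for $h_1^u-h_1^d$, $11$\% for $h_1^u$ and $31$\% for $h_1^d$.
For comparison, positivity alone, even when imposed at $\zH$, gives only $|x(h_1^u-h_1^d)|\leq0.675$ at this point.
That interval is thirteen times wider and contains zero.
Signs, too, are now derived rather than assumed: $h_1^u>0$ at every listed point, and $h_1^d<0$ at $x=0.1,0.2,0.3$.

The curves in Ref.\,\cite{Zeng} lie within the intervals.
Their viability on this domain is thus explained: any other admissible choice would have produced similar results.
We note that the central $d$-quark \emph{Ansatz} is itself marginally inadmissible near $y=1$.
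There, $|h_1^d|/d=0.333$, whereas the mean helicity profile gives $d_+/d=0.311$.
The excess lies within the uncertainty on that profile.
If a single curve is wanted that is admissible by construction, one may use $\epsilon^c\propto c_+$, \emph{viz}.\ $h_1^w=0.943\,T^w$ and $h_1^d=-0.748\,T^d$.

The proof of Eq.\,\eqref{range} applies to any integrable weight in place of $k_x$.
Choosing $y$, and using $\int dy\,y\,u_+=0.515$ and ${\rm e}^{-3\tau/4}=0.438$, one finds
\begin{equation}
0.19\lesssim\int_0^1dx\,x\,[h_1^u-h_1^d](x;\zeta_2)\lesssim0.22\,.
\end{equation}
This may be compared with the lQCD value $0.208(19)(24)$ \cite{Mondal}, which was not used as input.
(That value includes antiquark transversity, which vanishes under P1 and P2.)

At low $x$, Eqs.\,\eqref{evolve}, \eqref{kbounds} and \eqref{positivity} give, for $\tau\geq1$,
\begin{equation}
|h_1^c(x;\zeta)|\leq A\sqrt x\,\ln^{\tau-1}(1/x)\int_0^1dy\,y^{-3/2}c_+(y;\zH)\,.
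\end{equation}
The integral is finite for the present inputs, which behave as $y^3$ at small $y$.
Hence, the vanishing of transversity as $x\to0$, found in Ref.\,\cite{Zeng}, is also independent of the \emph{Ansatz}.

\section{Perspective}
Assuming AO evolution and a valence-only hadron scale, we found the exact range of values that the proton's transversity DFs can take, given the other two collinear DFs and the tensor charges [Eq.\,\eqref{range}].
The range is narrow because the charges almost exhaust positivity at $\zH$ [Eq.\,\eqref{Dvalues}] and evolution to $2\,$GeV has a bounded kernel [Eq.\,\eqref{kappa}].
To our knowledge, Eqs.\,\eqref{flavour} are the first shape-independent lower bounds on the magnitude of a transversity DF at fixed $x$.

These results have limits.
They are conditional upon P1 and P2; and, as in Ref.\,\cite{Zeng}, published tensor charges are identified with those of the AO scheme.
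The intervals in Table~\ref{TabOut} will move with the inputs, whose uncertainties already affect $D^w$ at the $50$\% level.
The error bound is absolute, so it ceases to fix the sign of $h_1^u$ somewhat above $x=0.5$ and that of $h_1^d$ between $x=0.3$ and $0.4$.
Optimality refers to one-body positivity: we have not shown that the extremal profiles arise from a three-quark wave function, and bound-state dynamics may narrow the range.

Through Eqs.\,\eqref{samescale}, \eqref{Ddef} and \eqref{flavour}, the bounds involve only quantities defined at the scale of measurement.
They can therefore be imposed directly in fits \cite{JAM,Dong} or used to assess lQCD profiles \cite{HS,LPC}.
A confirmed violation could not be blamed on a choice of transversity shape; it would test the premises themselves.
Looking ahead, Eq.\,\eqref{converge} provides a controlled way to incorporate higher moments, such as those now being computed using lQCD \cite{Taggi}, and these should be most valuable at large $x$.

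\end{document}
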